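# The hard to soft Pomeron transition in small $x$ DIS for any renormalization scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the effective Pomeron intercept $\lambda=\partial\ln F_2/\partial\ln(1/x)$ increases strictly with $Q^2$, at every $x$ and $Q^2$, when a soft proton input is evolved with a collinearly improved BFKL equation that contains the complete next-to-leading order kernel. The coupling runs inside the evolution. Its size, renormalization scheme and monotonic infrared freezing are arbitrary, and the result also holds for $F_L$. At this accuracy the rise had only been found numerically, for particular schemes and inputs. We perform no fit to data.

## 1 Introduction & theoretical approach

At HERA the exponent $\lambda$ in $F_2\sim x^{-\lambda}$ grows from about 0.1 to about 0.3 as the photon virtuality $Q^2$ increases [1]. Hentschinski, Sabio Vera and Salas [2,3] reproduced this transition with the BFKL equation [4] at next-to-leading order (NLO) [5], including collinear improvements [6,7]. They used BLM scale setting in a MOM scheme [8], a specific infrared coupling and a fitted proton impact factor. Other resummed or nonlinear equations also describe the data numerically [9–12]. The analytic argument known to us is double asymptotic scaling [13], which needs both $\ln(1/x)$ and $\ln Q^2$ to be large.

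These results leave open whether the transition follows from the evolution or from the choices made in each fit. In this letter we show that it follows from the evolution. We keep the perturbative ingredients of Ref. [2]: the NLO kernel, resummed collinear logarithms and the leading order (LO) photon impact factor. Instead of expanding the running coupling around a single scale, we iterate it to all orders. We then prove that $\lambda$ rises with $Q^2$, with no asymptotic approximation and no upper limit on the coupling.

Positivity of the kernel is our starting point. It is well known at LO [14]. Prygarin, Madjuogang Sandeu and Shekh Yusuf [15] recently showed that it is lost at fixed NLO, and built a positive NLO-matched kernel at fixed coupling. Positivity alone does not order intercepts. For that we need four monotonicity properties in the presence of running, to which we apply the classical methods of total positivity [16] and monotone Markov generators [17].

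Let $Y=\ln(1/x)$, $t=\ln(k^2/k_0^2)$ and $T=\ln(Q^2/k_0^2)$, where $k$ is the gluon transverse momentum and $k_0$ bounds the perturbative region. Up to normalization, high energy factorization gives, for $I=2,L$,

$$
F_I=\int dt\,\Phi_I(T-t)\,\rho(Y,t),\qquad
\rho=\begin{cases}\alpha(t)f(Y,t),&t>0,\\ S(Y)\,\Phi_P(t),&t<0.\end{cases}\tag{1}
$$

Here $f$ is the unintegrated gluon density and $\alpha$ is the coupling defined in Section 2. The proton impact factor $\Phi_P$ is any non-negative function with $\int(1+|t|)\Phi_P\,dt<\infty$. The soft energy dependence $S$ is continuous for $Y\ge0$. For $Y>0$ it is positive and continuously differentiable, with $\ln S$ concave. The standard input $S=x^{-\lambda_0}(1-x)^n$, $n\geq0$, is of this type.

The photon impact factors are [2]

$$
\Phi_I(\ell)=e^{\ell/2}\int d\nu\,e^{i\nu\ell}c_I(\nu),\qquad
c_I=\frac{\Omega_I(\nu)}{\nu+\nu^3}\,\frac{\sinh\pi\nu}{\cosh^2\pi\nu},\tag{2}
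$$

with $\Omega_2=(11+12\nu^2)/8$ and $\Omega_L=\nu^2+1/4$. We will need that $\ln\Phi_I$ is concave. Euler's products give

$$
c_I\propto\frac{1+\nu^2/n_I^2}{(1+4\nu^2)^2}\prod_{n\ge2}\frac{1+\nu^2/n^2}{\big[1+\nu^2/(n-\frac12)^2\big]^2},\qquad n_2^2=\frac{11}{12},\quad n_L^2=\frac14 .\tag{3}
$$

Every factor has the form $(1+\nu^2/n^2)/(1+\nu^2/\mu^2)^2$ with $n\ge\mu$. This is the Fourier transform of

$$
\frac{\mu}{4}\Big[1+\frac{\mu^2}{n^2}+\Big(1-\frac{\mu^2}{n^2}\Big)\mu|\ell|\Big]e^{-\mu|\ell|},
$$

which is even, and is decreasing and log-concave for $\ell>0$. It is therefore log-concave on the whole line. Convolutions and limits preserve log-concavity [18], so $\Phi_I$ is log-concave. It is also analytic, because $c_I$ decays exponentially. The poles at $\nu=\pm i/2$ show that $\Phi_I'/\Phi_I$ falls from 1 to 0 as $\ell$ runs over the real line.

We take $N_c=3$ and $n_f=4$, as in Ref. [2], and write $\beta=\beta_0/(4N_c)=25/36$. With the DIS energy scale, the NLO kernel multiplies $f=e^{\gamma t}$ by [5]

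$$
\bar\alpha_s\chi_0+\bar\alpha_s^2\Big[\chi_1-\tfrac12\chi_0\chi_0'-\tfrac{\beta}{2}\chi_0'\Big],\tag{4}
$$

where $\bar\alpha_s=N_c\alpha_s^{\overline{\rm MS}}(k^2)/\pi$, $\chi_0=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$ and

$$
\begin{aligned}
\chi_1={}&\Big(\frac{4-\pi^2}{12}+\frac{5\beta}{3}\Big)\chi_0-\frac\beta2\chi_0^2+\frac{\psi''(\gamma)+\psi''(1-\gamma)}4+\frac32\zeta(3)\\
&+\sum_{m\ge0}P_m\Big(\frac1{\gamma+m}+\frac1{1-\gamma+m}\Big)-\frac{\pi^2\cos\pi\gamma}{\sin^2\pi\gamma}\,\tau(\gamma).
\end{aligned}\tag{5}
$$

Here

$$
P_m=\int_0^\infty\frac{s\,e^{-(m+1)s}}{1+e^{-s}}\,ds,\qquad
\tau(\gamma)=\frac1{4w}\Big[\frac{139}{36}+\frac{31}{108\,(w^2-4)}\Big],\qquad w=1-2\gamma .
$$

The $P_m$ are positive and decreasing, with $P_0=\pi^2/12$ and $P_{m-1}+P_m=1/m^2$. We set $\tau_m=\tau(-m)$ and $\tau_m'=\tau'(-m)$. Both sequences are positive and decreasing, with

$$
\tau_0=\tfrac{305}{324},\quad \tau_1\simeq0.3265,\quad \tau_0'\simeq1.9146,\quad \tau_1'\simeq0.2292,\quad \tau_2'\simeq0.0781 .
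$$

## 2 Running coupling & positive resummation

The simple pole of $\chi_1$ at $\gamma=0$ has residue $r=\frac13+\frac53\beta-\tau_0'$. We absorb it into an effective charge $\alpha=\bar\alpha_s+r\bar\alpha_s^2+\dots$, which runs at one loop for large $t$. For $t\ge0$ we require only

$$
\alpha>0,\qquad 0\le\frac{d}{dt}\frac1\alpha\le\beta .\tag{6}
$$

This allows one-loop running down to any $k_0>\Lambda$, sharp freezing, or smooth freezing such as $1/\alpha=\beta\ln[(k^2+m_g^2)/\Lambda^2]$. At NLO a change of renormalization scheme amounts to rescaling $\Lambda$, so Eq. (6) covers every scheme.

It is convenient to remove the collinear anomalous dimension. With $c=\beta+\tau_0=265/162$, define

$$
\xi=\int_0^t\alpha\,dt',\qquad \theta=t+c\,\xi,\qquad a=\frac{\alpha}{1+c\alpha},\qquad f=e^{-c\xi}g .\tag{7}
$$

Then $d\xi=a\,d\theta$, and $\xi\to\infty$ as $\theta\to\infty$. Writing $a'=da/d\theta$, Eq. (6) gives

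$$
0<a<\frac1c,\qquad 0\le-a'\le\beta a^2(1-ca)\le\frac{\beta a}{4c}.\tag{8}
$$

The function $g=e^{\gamma\theta}$ corresponds to an $f$ with local exponent $\gamma+c(\gamma-1)\alpha$. On this function Eq. (4) becomes $a\chi_0+a^2X+O(a^3)$, where

$$
X=\chi_1-r\chi_0-\tfrac12\chi_0\chi_0'-\tfrac\beta2\chi_0'+c\,\big[(\gamma-1)\chi_0\big]' .\tag{9}
$$

We now extract all the poles of $X$. Let $H_m$ be the harmonic numbers. Near $\epsilon=\gamma+m=0$ one has $\chi_0=1/\epsilon-2H_m+O(\epsilon)$ and $\pi^2\cos\pi\gamma/\sin^2\pi\gamma=(-1)^m(\epsilon^{-2}-\pi^2/6+\dots)$. These expansions and their reflections under $\gamma\to1-\gamma$ give the singular parts

$$
\frac{d_m}{\gamma+m}+\frac{e_m}{(\gamma+m)^2},\qquad
\frac{d_m}{m+1-\gamma}+\frac{\bar e_m}{(m+1-\gamma)^2}-\frac1{(m+1-\gamma)^3},\tag{10}
$$

for $m\ge0$, with

$$
\begin{aligned}
d_m&=2\beta H_m+P_m-(-1)^m\tau_m'+\tau_0'-P_0,\\
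e_m&=c(m+1)-H_m-(-1)^m\tau_m,\\
\bar e_m&=cm-\beta+H_m-(-1)^m\tau_m .
\end{aligned}\tag{11}
$$

In particular $d_0=0$, $e_0=\beta$ and $\bar e_0=-c$.

The constant term of $X$ at $\gamma=1$ receives $-\zeta(3)$ from the $\psi''$ terms, $\zeta(3)$ from the $P_m$ sum and $\zeta(3)$ from $-\frac12\chi_0\chi_0'$. Adding the explicit constant and the trigonometric term, it equals

$$
v=\tfrac52\zeta(3)+\tfrac{\pi^2}6\tau_0-\tfrac12\tau''(0)\simeq0.799,\qquad \tfrac12\tau''(0)=3+\tfrac{2201}{2916}.\tag{12}
$$

As a check, the constant at $\gamma=0$ is $v-2\zeta(3)$, in agreement with Eq. (23) of Fadin and Lipatov [5].

The function $X$ equals $v$, plus its singular part at $\gamma=1$, plus the sum of all its other singular parts, each subtracted at $\gamma=1$. For $\chi_0$, $\psi''$ and the $P_m$ sum this follows from their series. For $\chi_0^2$ and the trigonometric term it is the once-subtracted Mittag-Leffler expansion, since they grow at most as $\ln^2|\gamma|$ on circles passing between the poles. The remaining terms follow by differentiating these series. The same representation holds for $\chi_0$, with vanishing constant.

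For $m\ge1$ we will use the bounds

$$
2.88\le d_m\le2\beta H_m+1.5,\qquad 0<e_m\le c(m+1),\qquad 0<e_m,\bar e_m\le2.7\,m .\tag{13}
$$

They follow from $d_1\simeq2.888$, $e_1\simeq2.598$, $1\le H_m\le m$ and the monotonicity of $P_m,\tau_m,\tau_m'$. For $m\ge2$ one has $d_m\ge3\beta-\tau_2'+\tau_0'-P_0>3$. Since $a<1/c$,

$$
\frac{a\,e_m}{1+ad_m},\ \frac{a\,\bar e_m}{1+ad_m}\le\frac{2.7\,m}{c+2.88}<0.6\,m .\tag{14}
$$

The negative triple poles in Eq. (10) are resummed by the Bessel function of Ref. [7], which we cut at its first zero:

$$
\mathcal J(\sigma)=\frac{J_1(2\sigma)}{\sigma}\quad(2\sigma\le j_{1,1}),\qquad \mathcal J(\sigma)=0\quad(2\sigma>j_{1,1}).
$$

The cut changes the eigenvalue at fixed $0<\gamma<1$ by $O(e^{-{\rm const}/\sqrt a})$, so it is invisible at every perturbative order. The function $\mathcal J=1-\sigma^2/2+\dots$ is non-negative. It is non-increasing because $(J_1(u)/u)'=-J_2(u)/u$ and $j_{1,1}<j_{2,1}$.

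Let $s=|\theta-\theta'|$, $z=e^{-s}$, $\eta=|\int_\theta^{\theta'}a|$ and $\sigma=|\int_\theta^{\theta'}\sqrt a|$. Our real emission kernel is

$$
K(\theta,\theta')=\begin{cases}a(\theta')+k_+(a(\theta),s),&\theta'<\theta,\\[2pt]
z\,\big[a(\theta')e^{-\tau_0\eta}\mathcal J(\sigma)+k_-(a(\theta),s)\big],&\theta'>\theta,\end{cases}\tag{15}
$$

$$
k_+=a\sum_{m\ge1}z^m\big[1+a(d_m+e_ms)\big],\qquad
k_-=a\,\mathcal J(\sqrt a\,s)\sum_{m\ge1}z^m\big[1+a(d_m+\bar e_ms)\big].
$$

Including the virtual terms, the evolution operator is

$$
\begin{aligned}
\mathcal Hg(\theta)&=\int_0^\infty d\theta'\,K(\theta,\theta')\big[g(\theta')-e^{\theta'-\theta}g(\theta)\big]+W(\theta)g(\theta),\\
W(\theta)&=\int_\theta^\infty d\theta'\,a(\theta')e^{-\tau_0\eta}\mathcal J(\sigma)+v\,a^2 .
\end{aligned}\tag{16}
$$

For each $\theta$ the kernel has compact support in $\theta'$, and it is $O(|\ln s|/s)$ at small $s$. Thus $\mathcal H$ is well defined on locally Lipschitz functions.

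This operator contains the complete NLO kernel. For one-loop running $a(\theta\pm s)=a\mp\beta a^2s+O(a^3)$, so the two leading twist terms of Eq. (15) expand to $a(1+\beta as)$ and $az(1-cas-as^2/2)$. Integration against $e^{\mp\gamma s}$ turns $1$, $s$ and $s^2/2$ into simple, double and triple poles, and reproduces Eq. (10) for every $m$. The subtraction in Eq. (16) is the subtraction at $\gamma=1$ described after Eq. (12). Hence, for $0<\gamma<1$,

$$
\mathcal H e^{\gamma\theta}=\big[a\chi_0+a^2X+O(a^3)+O(e^{-\gamma\theta})\big]e^{\gamma\theta}.\tag{17}
$$

The last term is the power correction due to $k_0$. In the original variables the leading collinear term is $\alpha(t)\exp(-\tau_0\int_{t'}^t\alpha)$ for one-loop running. This is the renormalization group form [19] of the pole shift in Ref. [2], where $\tilde b=-\tau_0$.

We treat the infrared as Kwiecinski, Martin and Stasto do [9]. Both real and virtual terms are restricted to $k'>k_0$. Softer gluons act through the leading twist collinear kernel, which in Eq. (15) does not depend on $\theta$. Up to normalization,

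$$
\partial_Yg=\mathcal Hg+S(Y),\qquad g(0,\theta)=0 .\tag{18}
$$

We can now state our result.

> **Result.** Let $\alpha$ satisfy Eq. (6), let $S$ and $\Phi_P$ be as in Section 1, and let $F_I$ be given by Eqs. (1), (7) and (18). Then $\lambda_I=\partial_Y\ln F_I$ obeys
> $$\frac{\partial\lambda_I(x,Q^2)}{\partial\ln Q^2}>0,\qquad \lambda_I(x,Q^2)>\frac{S'(Y)}{S(Y)}\tag{19}$$
> for $I=2,L$, all $0<x<1$ and all $Q^2>0$.

The proof rests on four properties of the non-negative kernel $K$.

**(i) For $\theta'<\theta$, $K$ is non-increasing in $\theta$.** Each term of $k_+$ increases with $a$, and decreases with $s$ by Eq. (14).

**(ii) For $\theta'>\theta$, $e^{-\theta}K$ is non-decreasing in $\theta$.** We have $e^{-\theta}z=e^{-\theta'}$. As $\theta$ grows, $\eta$, $\sigma$ and $\sqrt a\,s$ all decrease, so $e^{-\tau_0\eta}$ and both factors $\mathcal J$ grow. By Eqs. (8) and (14), the rest of the $m$-th term of $k_-$ has logarithmic derivative at least

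$$
m-\frac{a\bar e_m}{1+ad_m}-\frac{2|a'|}{a}\ge0.4\,m-\frac{\beta}{2c}>0 .
$$

**(iii) $W=e^{-\theta}\mathcal He^\theta$ is non-increasing.** Using $\eta$ as integration variable and regarding $a$ as a function of $\xi$,

$$
W=\int_0^\infty d\eta\,e^{-\tau_0\eta}\,\mathcal J\Big(\int_0^\eta\frac{d\eta'}{\sqrt{a(\xi+\eta')}}\Big)+va^2 .
$$

Both $a$ and $\mathcal J$ are non-increasing, and $v>0$.

**(iv) $W_0=\mathcal H1$ is increasing.** Explicitly,

$$
W_0=\int_0^\theta a(\theta')(1-z)\,d\theta'+\int_0^\theta k_+(1-z)\,ds+B-D+va^2,
$$

$$
B=\int_0^\infty ds\,a(\theta+s)\,z\,e^{-\tau_0\eta}\mathcal J(\sigma),\qquad D=\int_0^\infty k_-(1-z)\,ds .
$$

The derivative of the first term is $\int_0^\theta a(\theta')z\,d\theta'\ge a(1-e^{-\theta})$. Since $k_+(1-z)\ge az$, the derivative of the second is at least $ae^{-\theta}-|a'|(1+2aC)$, where

$$
C=\sum_{m\ge1}\Big[\frac{d_m}{m(m+1)}+e_m\Big(\frac1{m^2}-\frac1{(m+1)^2}\Big)\Big]\le2\beta\zeta(2)+1.5+c\,[1+\zeta(2)]<8.12 .
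$$

Here we used Eq. (13) and $\sum_m H_m/[m(m+1)]=\zeta(2)$.

In $B$, at fixed $s$, the factors $e^{-\tau_0\eta}$ and $\mathcal J$ are at most 1 and grow with $\theta$. Equation (8) then gives $B'\ge-\beta a/(4c)$. In $D$ we substitute $s=u/\sqrt a$:

$$
D=\int_0^\infty du\,u\,\mathcal J(u)\,\frac{1-z}{s}\sum_{m\ge1}z^m\big[1+ad_m+\sqrt a\,\bar e_mu\big].
$$

Every factor is non-decreasing in $a$ at fixed $u$, so $-D'\ge0$. Adding these estimates and using $a^2(1-ca)\le4/(27c^2)$,

$$
W_0'\ge a\Big[1-\frac{\beta}{2c}-\frac{8\beta\,(C+v)}{27c^2}\Big]\ge a\,[1-0.213-0.686]>\frac a{10}.\tag{20}
$$

None of these bounds restricts the size of $\alpha$.

## 3 Ordering in virtuality & effective intercept

Let $\mathcal C$ be the class of positive, locally Lipschitz functions with $0\le\partial_\theta\ln g\le1$. In physical terms, their anomalous dimension $\partial_t\ln f$ lies between $-c\alpha$ and 1. We first prove the following.

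> **Ordering property.** The equation $\partial_Yg=\mathcal Hg$ preserves $\mathcal C$. If two solutions $g,h$ start in $\mathcal C$ and $h/g$ is initially monotonic in $\theta$, it remains monotonic in the same direction for all $Y$.

Solutions are understood to be continuous, differentiable in $Y$, locally Lipschitz in $\theta$, and $O(e^\theta)$ uniformly on bounded $Y$ intervals.

They obey a comparison principle: if $\partial_Yp\le\mathcal Hp$ and $p(0,\cdot)\le0$, then $p\le0$. To see this, take $b=(1+\theta)e^\theta$. We have $\mathcal Hb\le C_0b$ for some constant $C_0$. Indeed, $W$ and $\int sk_-\,ds$ are bounded, and $\sqrt{a(\theta')}\,s\le\sigma$ gives $\int_\theta^\infty a(\theta')s\,\mathcal J\,d\theta'\le\int\sigma\mathcal J\,d\sigma$. If $p$ became positive, $p\,e^{-(C_0+1)Y}/b$ would have a positive maximum on a bounded $Y$ interval. At that point $\partial_Yp\ge(C_0+1)p$, whereas $K\ge0$ gives $\mathcal Hp\le C_0p$, a contradiction. In particular, solutions are unique.

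To construct them and prove the ordering we use a lattice $\theta_i=i\delta$, $0\le i\le n$. Let $\varphi_j$ be the hat functions that are linear in $e^\theta$ on each cell, continued as constants beyond $\theta_n$. Then

$$
\sum_j\varphi_j=1,\qquad \sum_je^{\theta_j}\varphi_j=\min(e^\theta,e^{\theta_n}).
$$

Define $M_{ij}=(\mathcal H\varphi_j)(\theta_i)$. For $i\ne j$ this is $\int K(\theta_i,\theta')\varphi_j(\theta')\,d\theta'\ge0$, so $dh/dY=Mh$ preserves positivity. Properties (i) and (ii) give

$$
M_{i+1,j}\le M_{ij}\quad(j<i),\qquad M_{i+1,j}\ge e^\delta M_{ij}\quad(j>i+1).\tag{21}
$$

By (iv), $\sum_jM_{ij}=W_0(\theta_i)$ increases with $i$. By (ii) and (iii),

$$
\sum_jM_{ij}e^{\theta_j-\theta_i}=W(\theta_i)-\int_{\theta_n}^\infty e^{-\theta_i}K(\theta_i,\theta')\big(e^{\theta'}-e^{\theta_n}\big)\,d\theta'\tag{22}
$$

is non-increasing in $i$.

Let $h$ be a positive lattice solution and $p(Y)$ a positive vector with $p_i\le p_{i+1}\le e^\delta p_i$. The ratio $q_i=h_i/p_i$ obeys $dq/dY=Nq$, where

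$$
N_{ij}=M_{ij}\frac{p_j}{p_i}-\delta_{ij}\frac{d\ln p_i}{dY}.
$$

Equation (21) implies $N_{i+1,j}\le N_{ij}$ for $j<i$, and $N_{i+1,j}\ge N_{ij}$ for $j>i+1$. With $R_i=\sum_jN_{ij}$ and $\Delta_i=q_{i+1}-q_i$, summation by parts gives

$$
\frac{d\Delta_i}{dY}=(R_{i+1}-R_i)\,q_i+\sum_{k<i}\Delta_k\sum_{j\le k}(N_{ij}-N_{i+1,j})+\sum_{k\ge i}\Delta_k\sum_{j>k}(N_{i+1,j}-N_{ij}).\tag{23}
$$

Every $\Delta_k$ with $k\ne i$ has a non-negative coefficient. Therefore, if the initial $\Delta_i$ and the first term share a common sign, the $\Delta_i$ keep that sign. We use this three times:

- For $p=1$, the $R_i$ increase, so a non-decreasing $h$ stays non-decreasing.
- For $p=e^\theta$, the $R_i$ are given by Eq. (22), so a non-increasing $e^{-\theta}h$ stays non-increasing.
- For $p=g$, a second solution, which stays in $\mathcal C$ by the first two steps, $R_i=0$. Monotonicity of $h/g$ is then preserved.

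Now let $\delta\to0$ and $\theta_n\to\infty$. The interpolants $\sum_jh_j\varphi_j$ lie in $\mathcal C$, and their values at the origin obey $W_0(0)\le d\ln h_0/dY\le W(0)$. They are therefore locally bounded and Lipschitz in $\theta$, uniformly in the lattice. By Eq. (16) the same is true in $Y$. A subsequence converges locally uniformly, and dominated convergence shows that the limit solves $\partial_Yh=\mathcal Hh$. It is the unique solution, and it inherits the lattice inequalities. This proves the ordering property.

Let $G(Y,\theta)$ be the solution with $G(0,\theta)=1$. For any $y>0$ the function $G(y,\cdot)$ lies in $\mathcal C$ and so is non-decreasing. Applying the ordering property to the initial data $1$ and $G(y,\cdot)$ shows that $G(Y+y,\theta)/G(Y,\theta)$ is non-decreasing in $\theta$.

The solution of Eq. (18) is

$$
g(Y,\theta)=\int_0^Ydy\,S(Y-y)\,G(y,\theta),\tag{24}
$$

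which lies in $\mathcal C$ for $Y>0$. Set $S=0$ for negative arguments. For $Y_1<Y_2$ and $\theta_1<\theta_2$, the composition formula [16] reads

$$
\det[g(Y_i,\theta_j)]=\iint_{y_1<y_2}dy_1\,dy_2\,\det[S(Y_i-y_j)]\,\det[G(y_i,\theta_j)] .
$$

The first determinant under the integral is non-negative by log-concavity of $S$, and the second by what we have just shown. Hence the gluon intercept $\lambda_g=\partial_Y\ln g$ is non-decreasing in $\theta$. Moreover, $S(Y-y)/S(Y)$ is non-decreasing in $Y$, so Eq. (24) gives $\lambda_g\ge S'/S$.

Next we show that $\lambda_g\to\infty$ as $\theta\to\infty$. For $0<\varepsilon\le\tau_0$, Eq. (16) gives $\mathcal He^{\varepsilon\xi}\le(1/\varepsilon+C_1)e^{\varepsilon\xi}$. The term $1/\varepsilon$ comes from $\int a(\theta')e^{\varepsilon\xi'}d\theta'$, and the other contributions are bounded above by $C_1=\sup\,[2a+(C+v)a^2]$. By the comparison principle, $g$ grows more slowly than any exponential of $\xi$.

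For $g\in\mathcal C$ we have $zg(\theta)\le g(\theta')\le g(\theta)$ when $\theta'<\theta$, and $g(\theta)\le g(\theta')\le e^sg(\theta)$ when $\theta'>\theta$. Inserting these bounds in Eq. (16) gives, with constants $C_2$ and $C_3$,

$$
\int_0^\xi d\xi'\,\frac{g(\xi')}{g(\xi)}-C_2\le\frac{\mathcal Hg}{g}\le\xi+C_3 .\tag{25}
$$

For any $L>0$ there are arbitrarily large $\xi$ with $g(\xi-L)\ge g(\xi)/2$, since otherwise $g$ would grow like $2^{\xi/L}$. At those points $\lambda_g\ge L/2-C_2$. Being monotonic, $\lambda_g$ tends to infinity.

Finally we pass to the structure functions. The intercept $\lambda_\rho=\partial_Y\ln\rho$ equals $S'/S$ for $t<0$ and $\lambda_g$ for $t>0$. It is thus non-decreasing on the whole line. Let $\langle\cdot\rangle$ denote the average with weight $\Phi_I(T-t)\rho(Y,t)\,dt/F_I$, and put $\kappa(t)=(\Phi_I'/\Phi_I)(T-t)$. The growth bounds above justify differentiating Eq. (1) under the integral, which gives

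$$
\lambda_I=\langle\lambda_\rho\rangle,\qquad
\frac{\partial\lambda_I}{\partial T}=\frac12\Big\langle\!\Big\langle\big[\lambda_\rho(t)-\lambda_\rho(t')\big]\big[\kappa(t)-\kappa(t')\big]\Big\rangle\!\Big\rangle ,\tag{26}
$$

with $t$ and $t'$ averaged independently. Log-concavity of $\Phi_I$ makes $\kappa$ non-decreasing in $t$, so the integrand is non-negative. On $t>0$ the weight is positive, $\lambda_\rho$ is unbounded, and $\kappa$ is not constant because $\Phi_I$ is analytic and is not an exponential. The average is therefore strictly positive, and also $\langle\lambda_\rho\rangle>S'/S$. This completes the proof of Eq. (19).

## 4 Relation to DIS data & scope

H1 measured the local derivative $\lambda(x,Q^2)$ for $5\cdot10^{-5}\le x\le10^{-2}$ and $Q^2\ge1.5\ {\rm GeV}^2$, and found that it rises with $Q^2$ [1]. Equation (19) shows that, in the evolution constructed here, no choice of scheme, freezing or soft input within our assumptions can give the opposite behaviour, even locally. The same rise is predicted for $F_L$, and at all smaller $x$ for which linear evolution applies.

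The statement carries over to binned data. For $x_2<x_1$ and $Q_2>Q_1$, integration of Eq. (19) gives the parameter-free inequality

$$
F_I(x_2,Q_2^2)\,F_I(x_1,Q_1^2)>F_I(x_2,Q_1^2)\,F_I(x_1,Q_2^2).\tag{27}
$$

It also covers a least-squares slope of $\ln F_I$ against $Y$ on any fixed set of $x$ values, since such a slope is a positive average of $\lambda_I$. It does not by itself cover averages over $x$ windows that move with $Q^2$, such as those used in Ref. [2].

The proof also identifies the origin of the transition. The hardest input in $\mathcal C$ is $g=e^\theta$, that is, $f\propto k^2$. For this input the ordering property gives a gluon intercept that is non-increasing in $k^2$ at every $x$. The evolution conserves the direction of the ordering, and the softness of the proton selects the direction that is observed.

We have not computed the numerical size of $\lambda(Q^2)$, and our result does not replace the fits of Refs. [2,3,9–12]. That size does depend on the coupling, and BLM scale setting may well be needed to reproduce it. Our kernel agrees with that of Ref. [2] at NLO and in the leading collinear resummation. It differs in subleading higher order terms, in the all-order running and in the treatment of the infrared. The proof applies to Eq. (16), and the ordering property extends to other positive kernels with the same regularity and properties (i)–(iv). We make no claim for resummations that are non-local in rapidity. Quark masses, the NLO photon impact factor and saturation are not included. A fit based on Eq. (18) is the natural next step.
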